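\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\mon}{mon}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Log}{Log}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mon}{\mon H_\infty(\D^\infty)}

\title{The second-order term for monomial convergence\\ of $H_\infty$--functions in infinitely many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The set $\Mon$ consists of the points at which every bounded holomorphic function on the infinite dimensional polydisk is represented by its monomial series. Membership of $z$ is known to depend on the sums $S_z(n)=\sum_{j\le n}z_j^{*2}$, with threshold $(1+o(1))\log n$. We determine the next term. Put $\kappa=3\big(\frac12\log^2 2\big)^{1/3}=1.864\ldots$. If $(\log n-S_z(n))/(\log n)^{1/3}$ has lower limit larger than $\kappa$, then $z\in\Mon$. If it has upper limit smaller than $\kappa$, then $z\notin\Mon$. In particular $(1/\sqrt n)_{n\ge2}$ does not belong to $\Mon$. We also show that no condition of the form $S_z(n)\le\varphi(n)+O(1)$ describes this set exactly.
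\end{abstract}

\section{Introduction}

Power series in infinitely many variables go back to Hilbert \cite{Hi09}, and Bohr \cite{Bo13} made them a basic tool in the study of Dirichlet series. Let $\D^\infty$ be the open unit ball of $\ell_\infty$. A bounded holomorphic function $f$ on $\D^\infty$ has a formal expansion $\sum_\alpha c_\alpha(f)z^\alpha$, indexed by the finitely supported multi-indices. Since Toeplitz \cite{To13} it has been known that this series may diverge even at points of $c_0$. One is therefore led to the \emph{set of monomial convergence}
\[
\Mon=\Big\{z\in\D^\infty \colon \sum_\alpha|c_\alpha(f)z^\alpha|<\infty\ \text{ for all } f\in H_\infty(\D^\infty)\Big\}.
\]
At its points each series sums to $f(z)$. Bohr proved that the set contains $\ell_2\cap\D^\infty$. Bohnenblust and Hille \cite{BH31} proved that the exponent $2$ cannot be increased. A systematic study was begun in \cite{DMP09}, and the corresponding sets for holomorphic functions that need not be bounded are treated in \cite{Wa26}.

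Write $z^*$ for the decreasing rearrangement of $(|z_j|)$ and $S_z(t)=\sum_{j\le t}z_j^{*2}$. Defant, Frerick, Maestre and Sevilla-Peris \cite{DFMS12} showed that $\limsup S_z(n)/\log n<1/2$ is sufficient for $z\in\Mon$, and that $\limsup S_z(n)/\log n\le1$ is necessary. Together with Bayart \cite[Theorem~2.2]{BDFMS17} they closed the gap between the two constants:
\begin{equation}\label{known}
\limsup_{n}\frac{S_z(n)}{\log n}<1\ \Longrightarrow\ z\in\Mon\ \Longrightarrow\ \limsup_{n}\frac{S_z(n)}{\log n}\le1 .
\end{equation}
To our knowledge this is the best description so far. It says nothing when the upper limit equals $1$, for instance for $z_n=1/\sqrt n$. The random polynomials used in \cite{BDFMS17} give the necessary condition $S_z(n)\le\log n+O(\log\log n)$. For the related problem of the Bohr radius, Pellegrino and Teixeira \cite{PT26} have recently shown that the correction is indeed at most of doubly logarithmic size. One might expect the same here.

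This expectation is wrong. Our main result, Theorem~\ref{main}, states that with
\[
\kappa=3\Big(\frac{\log^22}{2}\Big)^{1/3},\qquad \Delta_z(n)=\frac{\log n-S_z(n)}{(\log n)^{1/3}},
\]
every $z\in\D^\infty$ satisfies
\[
\liminf_n\Delta_z(n)>\kappa\ \Longrightarrow\ z\in\Mon\ \Longrightarrow\ \limsup_n\Delta_z(n)\ge\kappa .
\]
So both the order and the constant of the second term are determined. We do not obtain an exact description of $\Mon$: the theorem leaves open the case $\liminf\Delta_z\le\kappa\le\limsup\Delta_z$. In Section~\ref{candidates} we show that no single threshold for $S_z(n)$ can give one.

Let us indicate the ideas and their origins. For the necessary condition we modify the random polynomials of Kahane, Salem and Zygmund \cite{Ka85}. Each of the variables of largest index is multiplied by an \emph{address}, that is, a polynomial in variables of small index whose $L_1$-norm is much smaller than its $L_2$-norm. This device is related to the address functions of Boolean analysis and to the extremal forms for the mixed Littlewood inequality \cite{Pe15,CNPR19}. The constant $\kappa$ comes from the best way of sharing out the variables of small index.

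For the sufficient condition we split off the last few variables of each monomial, following \cite{BPS14,BDFMS17}. The hypercontractive estimate used there for the remaining variables loses too much. We replace it by an entropy maximization over random points of the polytorus, a discrete relative of F\"ollmer's drift (see \cite{Le13}). The drift is multiplied by a complex parameter, and the three circles theorem is applied in that parameter.

\bigskip

We now fix notation and collect the known facts that we use. Polynomials depend on finitely many variables. We write $\|f\|$ for the supremum norm on the polydisk and $\|f\|_p$ for the $L_p$-norm on the polytorus. For a sequence $\rho$ in $[0,1)$ we put
\[
|f|_\rho=\sum_\alpha|c_\alpha(f)|\rho^\alpha,\qquad A(\rho)=\sum_\alpha\rho^{2\alpha}=\prod_j(1-\rho_j^2)^{-1}.
\]
The set $\Mon$ lies in $c_0$, and it contains a null sequence $z\in\D^\infty$ if and only if it contains $z^*$. Membership is not affected by moving finitely many coordinates within $\D$; see \cite[Section~2]{BDFMS17} for these facts. By the closed graph theorem and Fej\'er means, $r=z^*$ belongs to $\Mon$ if and only if $|f|_r\le C\|f\|$ for all polynomials $f$.

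Given integers $w_j$, the part of $f$ on which $\sum w_j\alpha_j$ takes a prescribed value is an average of rotations of $f$ with unimodular factors. So passing to it increases neither $\|f\|$ nor $\|f\|_1$. For a $d$-homogeneous $g$, Cauchy's estimate gives
\begin{equation}\label{grad}
\textstyle\sum_j|\partial_jg|\le e\,d\,\|g\|\quad\text{on the polytorus.}
\end{equation}
Weissler's inequality \cite{We80} in one variable, and its consequence in several variables \cite{Ba02}, read
\begin{equation}\label{weissler}
\sum_k\Big(\frac s2\Big)^k|c_k(g)|^2\le\|g\|_s^2\quad(0<s\le2),\qquad \sum_\alpha2^{-|\alpha|}|c_\alpha(g)|^2\le\|g\|_1^2 .
\end{equation}
The Bohnenblust--Hille inequality in the form of \cite{DFOOS11} says that every $M$-homogeneous $g$ satisfies
\begin{equation}\label{BH}
\big\|(c_\alpha(g))_\alpha\big\|_{\ell_{2M/(M+1)}}\le C^M\|g\| .
\end{equation}

Finally, let $\xi$ be a random variable with finitely many values and $x$ a random point of a finite dimensional torus. We write $H(\xi)$ and $H(\xi|x)$ for the Shannon entropies. We write $\Ent(x|\xi)$ for the expected relative entropy, with respect to Haar measure, of the law of $x$ given $\xi$. Then
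\begin{equation}\label{info}
H(\xi)-H(\xi|x)=\Ent(x|\xi)-\Ent(x)\le\Ent(x|\xi).
\end{equation}
By \emph{Gibbs' inequality} we mean $\int\psi\,d\mu\le\log\int e^\psi d\nu+\mathrm{KL}(\mu\|\nu)$, where $\mathrm{KL}$ is the relative entropy. In particular $\E\log b_\xi+H(\xi)\le\log\sum_kb_k$ for $b_k\ge0$, with equality when $\mathbb P(\xi=k)$ is proportional to $b_k$.

\section{Homogeneous polynomials}

Throughout this section $n$ is large, $m=\log n$ and $K=m^{1/3}$. We fix an integer $M\in[K/2,K]$ and put
\begin{gather*}
X=\{j\in\mathbb N\colon e^{\sqrt K}\le j\le n\},\qquad Y=\{j\in\mathbb N\colon n/2<j\le n^{10}\},\\
\ell=\sqrt{2Mm},\qquad w_j=\big\lceil\max(\ell-\log j,0)\big\rceil .
\end{gather*}
The letter $J$ denotes multi-indices of order $M$ supported in $Y$, and $\pi(J)=\prod_jj^{J_j}$. There are at most $e^{10Mm}\le e^{m^2/2}$ of them. A sequence $\rho$ on $X$ or on $Y$ is \emph{admissible} if, for a fixed constant $C_0\geq10$,
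\[
0<\rho_j^2\le C_0\,\frac mj,\qquad \sum_j\frac{\rho_j^2}{\log j}\le C_0\log m .
\]

In terms of entropy, \eqref{BH} says that $\E\log|c_J|^2+(1+\frac1M)H(J)\le CM$ for every random $J$ when $\|g\|\le1$. The main result of this section is a version in which the coefficients are themselves polynomials.

\begin{theorem}\label{hom}
Let $\theta>\log2$ and $n\ge n_0(\theta,C_0)$, and let $\rho$ be admissible on $X$. Let $f(x,y)=\sum_Jf_J(x)y^J$ be a polynomial in $(x_j)_{j\in X}$ and $(y_j)_{j\in Y}$ with $\|f\|\le1$. Assume that all monomials $x^\alpha$ of all the $f_J$ have the same degree $|\alpha|=d\le m^3$ and the same weighted degree $\sum w_j\alpha_j=W$. Then every random $J$ with $\E\log\pi(J)\le H(J)+4m$ satisfies
\[
\E\log\frac{|f_J|_\rho^2}{A(\rho)}+\Big(1+\frac1M\Big)H(J)\le\theta\,\frac{W+H(J)}{M\ell}.
\]
\end{theorem}

The proof needs three lemmas. Fix $0<\eps<1/100$. Constants $C$ may depend on $C_0$ but not on $\eps$ or $n$, and $n$ is large in terms of $\eps$. We use the truncated logarithm
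\[
\Log u=\max(\log|u|^2,-m^2).
\]

The \emph{drift} of a probability density $\phi$ on $\T$ is the sequence $a=(\int\zeta^k\phi(\zeta))_{k\ge1}$. Its $\ell_2$-norm satisfies $|a|^2=\frac12\|\phi-1\|_2^2$. Let $I$ be $X$ or $Y$, let $\delta_j=j^{-1/2+\eps}$, and let $1\le t\le\exp(\log^2m)$. A random point $x\in\T^I$ is \emph{$t$-flat given $\xi$} if, for each $j$, the law of $x_j$ given $\xi$ and $x_{<j}=(x_i)_{i<j}$ has a density $\phi_j$ whose drift $a_j$ satisfies
\[
|a_j|\le t\delta_j,\qquad\text{and moreover}\qquad\|\phi_j-1\|_\infty\le m^{-10}.
\]
These bounds are convex, so they persist when we condition on less. Since $j\ge e^{\sqrt K}$, we have $t\delta_j\le j^{-1/2+2\eps}$, and both $\max_jt\delta_j$ and $\sum_j(t\delta_j)^3$ are smaller than any fixed power of $1/m$. We call $\sum_j\E|a_j|^2$ the \emph{energy} of $x$ given $\xi$. The chain rule gives
\[
\Ent(x|\xi)=\sum_j\E\int\phi_j\log\phi_j=\big(1+O(m^{-10})\big)\sum_j\E|a_j|^2 .
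\]
All energies below are $O(m^2)$, so they differ from the corresponding entropies by $o(1)$.

The first lemma multiplies a part of the drift by a complex number.

\begin{lemma}\label{move}
Let $x$ be $t$-flat given $\xi$, with drifts $a_j$ and energy $D\le4m^2$. Let $\xi'$ be a function of $\xi$. Let $u_j=\E[a_j|\xi',x_{<j}]$ and $U$ be the drifts and the energy of $x$ given $\xi'$. For homogeneous polynomials $g_\xi$ of degree at most $m^3$ and $\lambda\in\mathbb C$ put
\[
z_j(\lambda)=x_j\Big(1+(\lambda-1)\sum_{k\ge1}\frac{u_{j,k}}k\,\bar x_j^{\,k}\Big),\qquad F(\lambda)=\E\Log g_\xi(z(\lambda)).
\]
\begin{enumerate}
\item[(a)] We have $|z_j(\lambda)|\le1+2|\lambda-1|t\delta_j$. The function $\Phi(s)=\max_{|\lambda|^2=e^s}F(\lambda)$ is convex on $\mathbb R$.
\item[(b)] If $|\lambda|\le2$, there is a random point $x'$, which is $5t$-flat given $\xi$, such that
\begin{gather*}
\E\Log g_\xi(x')\ge F(\lambda)-1,\\
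\Ent(x'|\xi)\le D+(|\lambda|^2-1)U+1,\qquad\Ent(x'|\xi')\le|\lambda|^2U+1 .
\end{gather*}
\end{enumerate}
\end{lemma}

\begin{proof}
The bound in (a) is the Cauchy--Schwarz inequality. Since $z(\lambda)$ is affine in $\lambda$, the function $F$ is continuous and subharmonic. The three circles theorem gives the convexity of $\Phi$.

For (b) let $\eta=m^{-10}$. Given $\xi$ and $x$, choose the $x_j'$ independently, with the Poisson kernel at $(1-\eta)z_j(\lambda)$ as density. Subharmonicity in each variable and homogeneity give the first inequality.

Put $c_j=(\lambda-1)u_j$, so that $|c_j|\le3t\delta_j$. Given $(\xi,x_{<j},x'_{<j})$, the point $x_j$ still has density $\phi_j$. Expanding $z_j(\lambda)^k$ to first order in $c_j$, we find that the conditional $k$-th moment of $x_j'$ is
\[
(1-\eta)^k\Big(a_{j,k}+c_{j,k}+O\big(k^2(1+6t\delta_j)^k(t\delta_j)^2\big)\Big).
\]
The error terms sum over $k$ to $O(\eta^{-3}(t\delta_j)^2)$. So the conditional density of $x_j'$ is within $O(\eta^{-1}t\delta_j)\le m^{-10}$ of $1$, and its drift has norm at most
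\[
|a_j+c_j|+O(\eta^{-3}(t\delta_j)^2)\le5t\delta_j .
\]
Forgetting $x_{<j}$ averages these densities. Hence $x'$ is $5t$-flat given $\xi$, with energy at most
\[
\sum_j\E|a_j+(\lambda-1)u_j|^2+o(1)=D+(|\lambda|^2-1)U+o(1),
\]
because $\E\langle a_j,u_j\rangle=\E|u_j|^2$. The construction of $x'$ uses only $\xi'$ and $x$. So the same argument applies with $\xi'$ and $u_j$ in place of $\xi$ and $a_j$, and gives the last inequality.
\end{proof}

The second lemma produces flat points from large coefficient sums. For $1\le p\le2$ let
\[
\|g\|_{p,\rho}=\Big(\sum_\alpha|c_\alpha(g)|^pP(\alpha)^{1-p/2}\Big)^{1/p},\qquad P(\alpha)=\frac{\rho^{2\alpha}}{A(\rho)} .
\]
This is the norm of $c_\alpha(g)/\sqrt{P(\alpha)}$ in $L_p(P)$, where $P$ is a product probability. It increases with $p$, from $|g|_\rho/\sqrt{A(\rho)}$ to $\|g\|_2$. Put $p_j=2-\log^2m/\log j$. These exponents increase with $j$ and lie in $[3/2,2)$.

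\begin{lemma}\label{flat}
Let $\rho$ be admissible on $I$. Let $g$ be a polynomial in $(x_j)_{j\in I}$ of degree at most $m^3$ with $\|g\|\le m$. Then there is a $1$-flat random point $x$ with $\Ent(x)\le3m^2$ and
\[
\E\Log g(x)-\Ent(x)\ge\log\|g\|^2_{p_{\min I},\rho}-C\log^3m .
\]
\end{lemma}

\begin{proof}
We choose the coordinates in increasing order. Suppose that $x_{<j}$ has been chosen, and write $p=p_j$ and
\[
N_j=\|g(x_{<j},\cdot)\|_{p,\rho},\qquad h(\zeta)=\|g(x_{<j},\zeta,\cdot)\|_{p,\rho}.
\]
Each norm is taken in the variables that remain free. Then $h(x_j)\le N_{j+1}\le m$, and the last term of the sequence $(N_j)$ is $|g(x)|$.

Expand $g(x_{<j},\zeta,\cdot)=\sum_kG_k\zeta^k$ and put $t_k=\|G_k\|_{p,\rho}$. Then $N_j^p\le\sum_k\rho_j^{(2-p)k}t_k^p$. For $0<s\le p$, inequality \eqref{weissler} and two applications of Minkowski's inequality give $\sum_k(s/2)^kt_k^2\le\|h\|_s^2$. By H\"older's inequality,
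\begin{equation}\label{onestep}
\log N_j^2\le\log\|h\|_s^2-\frac{2-p}p\log\Big(1-\rho_j^2\big(2/s\big)^{p/(2-p)}\Big).
\end{equation}
For $s=p$ we have $(2/p)^{p/(2-p)}\le e$, so the last term is at most $b_j=C(2-p_j)\rho_j^2$. Admissibility gives $\sum b_j\le C\log^3m$. From now on let $s=m^{-10}$. Then $(2/s)^{p/(2-p)}\le j^{C/\log m}$, so the last term in \eqref{onestep} is at most $\tau_j=j^{-1+\eps}$.

If $\log N_j^2\le-m^2$, take $\phi_j=1$. Otherwise let $v$ be the variance of $(h/\max h)^s$ on $\T$. We choose $\phi_j$ so that, with $k_j=\int\phi_j\log\phi_j$,
\begin{equation}\label{submart}
\int h^{2s}\phi_j\ge N_j^{2s}e^{s(k_j-b_j)} .
\end{equation}

If $v\ge\tau_j$, take $\phi_j=1$. Then $\log\|h\|_{2s}^2\ge\log\|h\|_s^2+\frac1s\log(1+v)\ge\log N_j^2$, which gives \eqref{submart}.

If $v<\tau_j$, take $\phi_j=h^p/\int h^p$. Then $\int\phi_j\log h^2=\log\|h\|_p^2+\frac2pk_j$, and \eqref{submart} follows from Jensen's inequality. We must check flatness. By Bernstein's inequality $h/\max h$ is $m^3$-Lipschitz. If it took a value below $1-m^{-11}$, we would get $v\ge m^{-57}>\tau_j$. Hence $\|\phi_j-1\|_\infty\le m^{-10}$. Moreover $\|\phi_j-1\|_2\le Cs^{-1}\sqrt v\le\delta_j$.

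Let $Z_j=\Log N_j\in[-m^2,m^2]$. In all cases
\[
\E[e^{sZ_{j+1}}|x_{<j}]-e^{sZ_j}\ge s\,e^{sZ_j}(k_j-b_j).
\]
We take expectations, sum over $j$, and use $e^{sZ_j}=1+sZ_j+O(s^2m^4)$. This gives
\[
\E\Log g(x)-Z_{\min I}+O(m^{-6})\ge(1-O(m^{-8}))\,\Ent(x)-C\log^3m .
\]
It follows first that $\Ent(x)\le3m^2$, and then that the asserted inequality holds.
\end{proof}

The third lemma is a mixed Littlewood inequality for the variables in $Y$, without the usual factor $C^M$. Put $\beta=2/p_{\min Y}-1$, so that $0<\beta\le(\log^2m)/m$.

\begin{lemma}\label{top}
Let $g=\sum_Jc_Jy^J$ with $\|g\|\le1$. Let $(J,i)$ be any random pair with $J_i\ge1$. Then
\[
\E\Log c_J+H(J)+H(i)\le C\log^3m+\beta\big(\E\log\pi(J)-H(J)\big).
\]
\end{lemma}

\begin{proof}
Replace each coefficient of modulus less than $e^{-m^2/2}$ by $e^{-m^2/2}$. Now $\|g\|\le2$ and $\Log c_J=\log|c_J|^2$. The derivatives $g_j=\partial_jg$ satisfy $\|g_j\|\le m$ and $\|g_j\|_1\ge e^{-m^2/2}$. Take $\rho_j^2=1/j$ on $Y$ and $p=p_{\min Y}$.

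Apply Lemma~\ref{flat} to $g_j$, and then Lemma~\ref{move} with constant $\xi$, so that $U=D$. For $|\lambda|=1/2$, Lemma~\ref{move}(b) and Gibbs' inequality give
\[
F(\lambda)\le2\log(2\|g_j\|_1)+2\Ent(x')+1\le\log\|g_j\|_1^2+D/2+C .
\]
For $|\lambda|=n^{1/4}$ all coordinates of $z(\lambda)$ have modulus at most $1+n^{-1/5}$, so $F(\lambda)\le2\log m+1$. Let $\vartheta=\log2/\log(2n^{1/4})\le3/m$. The convexity of $\Phi$ yields $F(1)-D\le(1-\vartheta)\log\|g_j\|_1^2+C$. Hence
\[
\log\|g_j\|_{p,\rho}^2\le(1-\vartheta)\log\|g_j\|_1^2+C\log^3m .
\]
By \eqref{grad} we have $\sum_j\|g_j\|_1\le2eM$, so $\E\log\|g_i\|_1\le\log(2eM)-H(i)$. Since $H(i)\le10m$, we obtain
\begin{equation}\label{top1}
\E\log\|g_i\|_{p,\rho}^2\le C\log^3m-2H(i).
\end{equation}

Let $Q_i$ be the law of $J-e_i$ given $i$. The coefficient of $g_i$ at $J-e_i$ has modulus at least $|c_J|$. Gibbs' inequality with respect to $P$ therefore gives
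\[
\E\log|c_J|^2+H(J|i)\le\E\log\|g_i\|_{p,\rho}^2+\beta\,\E\,\mathrm{KL}(Q_i\|P).
\]
Here $H(J|i)\ge H(J)-H(i)$ and
\[
\E\,\mathrm{KL}(Q_i\|P)\le\E\log\pi(J)+\log A(\rho)-H(J|i)\le\E\log\pi(J)-H(J)+Cm .
\]
Together with \eqref{top1} this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hom}]
Write $H=H(J)$ and $\Theta=(W+H)/(M\ell)$. The hypothesis on $J$ gives $Mm/2\le H\le10Mm$, so $\Theta\ge K/3$. Note that $\|f_J\|\le1$. Define
\[
G(t)=\sup\big\{\E\Log f_J(x)-\Ent(x|J)\big\}+\Big(1+\frac1M\Big)H,
\]
the supremum being over all $x\in\T^X$ that are $t$-flat given $J$. By Lemma~\ref{flat}, applied to each $f_J$, the left-hand side in the theorem is at most $G(1)+C\log^3m$. We may thus assume that $G(1)\ge1$.

The function $G(t)$ is non-decreasing and bounded by $20Mm$. So there is $t=5^k$ with $k\le C\eps^{-2}\log m$ and $G(5t)\le(1+\eps^2)G(t)$. Write $G=G(t)$. It suffices to prove that $G\le(\log2+C\eps)\Theta$.

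Choose a $t$-flat $x$ that comes within $1$ of the supremum, and put $\Lambda=\E\Log f_J(x)$. Its energy $D$ given $J$ satisfies
\begin{equation}\label{nearmax}
\Lambda-D+\Big(1+\frac1M\Big)H\ge G-2\ge-1 .
\end{equation}
In particular $D\le m^2$. Choose an index $i$ with $\mathbb P(i=j|J,x)=J_j/M$, and let $\xi=(J,i)$. We use Lemma~\ref{move} with $g_\xi=f_J$ and three choices of $\xi'$:
\[
\xi'=\xi\ \ (U=D),\qquad\xi'=i\ \ (U=:D_1),\qquad\xi'\text{ constant}\ \ (U=:D_0).
\]
In each case $F(1)=\Lambda$, and the point $x'$ of Lemma~\ref{move}(b) competes for $G(5t)$. With \eqref{nearmax} this shows that
\[
F(\lambda)\le\Lambda+(|\lambda|^2-1)U+\eps^2G+4\qquad(|\lambda|\le2).
\]
We use this for $|\lambda|^2=e^{\pm\eps}$, together with $\Phi(0)\ge\Lambda$ and the convexity of $\Phi$. Writing $R=\eps G+4/\eps$, we get for all $s\ge0$
\begin{align}
\Phi(s)&\ge\Lambda+s\big((1-\eps)U-R\big),\label{up}\\
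\Phi(-s)&\ge\Lambda-s\big((1+\eps)U+R\big).\label{down}
\end{align}

\emph{Step 1: the total energy.} Take $\xi'=\xi$ and $|\lambda|^2=e^s$ with $s=(1-6\eps)\ell$. Since $\log j\ge\ell-w_j$,
\[
|z_j(\lambda)|\le1+4|\lambda|j^{-1/2+2\eps}\le e^{w_j/2}\big(1+4e^{-\eps\ell}\big).
\]
The two homogeneities of $f_J$ give $\Phi(s)\le W+1$. By \eqref{nearmax}, $-\Lambda\le(1+\frac1M)H+1$. So \eqref{up} yields
\begin{equation}\label{D}
D/M\le(1+C\eps)\Theta+R .
\end{equation}

\emph{Step 2: the energy that does not depend on $J$.} Take $\xi'$ constant and $|\lambda|^2=e^s$ with $s=\sqrt K/2$. Then $|z_j(\lambda)|\le1+4j^{-1/5}$, so $\|f(z(\lambda),\cdot)\|\le2$. Moreover $z(\lambda)$ is a function of $x$ alone. Conditionally on $x$ we apply \eqref{BH} and Gibbs' inequality, and obtain
\[
F(\lambda)+\Big(1+\frac1M\Big)H(J|x)\le CM .
\]
By \eqref{info}, $H(J|x)\ge H-D-1$. With \eqref{nearmax} we get $\Phi(s)-\Lambda\le CM+D/M$. Now \eqref{up} and \eqref{D} give
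\begin{equation}\label{D0}
D_0\le\eps\Theta+CR .
\end{equation}

\emph{Step 3: halving the energy that depends on $i$.} Take $\xi'=i$ and put $\theta_1=(1+\eps)\log2<1$. By \eqref{down} there is $\lambda$ with $|\lambda|^2=1/2$ and $F(\lambda)\ge\Lambda-\theta_1D_1-R$. Let $x'$ be given by Lemma~\ref{move}(b). By \eqref{info},
\[
H(J|x')\ge H-D+\tfrac12D_1-1,\qquad H(i|x')\ge H(i)-\tfrac12D_1-1 .
\]
We apply Lemma~\ref{top} to $f(x',\cdot)$, conditionally on $x'$, and average. The terms $\pm\frac12D_1$ cancel. Since $\E\log\pi(J)-H(J|x')\le4m+D+1$, we obtain
\begin{equation}\label{step3}
\Lambda-D+H+H(i)-\theta_1D_1\le R+C\log^3m+\beta D .
\end{equation}

\emph{Step 4: subadditivity.} List the $M$ indices of $J$, with multiplicities, in a uniformly random order $i_1,\dots,i_M$. Each pair $(i_k,x)$ has the law of $(i,x)$, and the list determines $J$. Hence $MH(i)\ge H$ and $MH(i|x)\ge H(J|x)\ge H-D-1$. By \eqref{info}, $D_1=D_0+H(i)-H(i|x)+o(1)$. Therefore
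\[
H(i)-\theta_1D_1=(1-\theta_1)H(i)+\theta_1H(i|x)-\theta_1D_0+o(1)\ge\frac HM-\theta_1\frac DM-D_0-1 .
\]
Insert this in \eqref{step3}, and use \eqref{nearmax}, \eqref{D}, \eqref{D0} and $\beta M=o(1)$. The result is
\[
G\le(\log2+C\eps)\Theta+CR .
\]
Since $R=\eps G+4/\eps$, for small $\eps$ and large $n$ this gives $G\le(\log2+C\eps)\Theta$.
\end{proof}

\section{Holomorphic functions}

\begin{theorem}\label{main}
Let $z\in\D^\infty$ and $\kappa=3\big(\frac12\log^22\big)^{1/3}$.
\begin{enumerate}
\item[(i)] If $\displaystyle\liminf_{n\to\infty}\frac{\log n-\sum_{j=1}^nz_j^{*2}}{(\log n)^{1/3}}>\kappa$, then $z\in\Mon$.
\item[(ii)] If $z\in\Mon$, then $\displaystyle\limsup_{n\to\infty}\frac{\log n-\sum_{j=1}^nz_j^{*2}}{(\log n)^{1/3}}\ge\kappa$.
\end{enumerate}
\end{theorem}

\begin{remark}
We write $r=z^*$ and $S=S_z$. Under either hypothesis $S(j)\le(1+o(1))\log j$; for (ii) this is \eqref{known}. Since $jr_j^2\le S(j)$, we have
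\begin{equation}\label{size}
r_j^2\le C\,\frac{\log(2j)}j,\qquad\text{and so}\qquad\sum_jr_j^3<\infty .
\end{equation}
In this section constants may depend on $r$.
\end{remark}

We begin with the necessary condition, for which we need a standard covering lemma.

\begin{lemma}\label{net}
Let $0<\eps<1/2$ and $s,k\in\mathbb N$. The set of $v\in\mathbb C^k$ with $\|v\|_2\le1$ and $\|v\|_1\le\eps\sqrt s$ lies in the convex hull of at most $(9k/\eps^2)^s$ vectors of Euclidean norm at most $(1+\eps)/(1-\eps)$.
\end{lemma}

\begin{proof}
Order the coordinates of $v$ by decreasing modulus and cut them into pieces $v_1,v_2,\dots$ of length $s$. Then $\|v_{l+1}\|_2\le\|v_l\|_1/\sqrt s$, so $\sum\|v_l\|_2\le1+\eps$. There are at most $k^s$ supports of size $\min(s,k)$. On each of them the unit ball lies in $(1-\eps)^{-1}$ times the convex hull of an $\eps$-net of the sphere, and such a net needs at most $(3/\eps)^{2s}$ points.
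\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}--(ii)]
Suppose that $r\in\Mon$ and that $S(j)\ge\log j-\kappa'(\log j)^{1/3}$ for large $j$, where $0<\kappa'<\kappa$. We construct polynomials $f$ with $|f|_r/\|f\|\to\infty$.

For $T\subset(0,\infty)$ let $V(T)=\{j\colon S(j)\in T\}$. If $T$ is a bounded interval, then $\sum_{j\in V(T)}r_j^2$ differs from its length by at most $\max\{r_j^2\colon S(j)\ge\inf T\}$. Our assumption shows that
\begin{equation}\label{locate}
S(j)\le t\ \Longrightarrow\ \log j\le t+\kappa't^{1/3}+O(1).
\end{equation}
Fix an integer $q\ge100$, put $\eps=1/q$, and let $L\to\infty$ through the multiples of $q!$. The symbols $O$ and $o$ may depend on $q$, while $C$ does not. Define
\begin{gather*}
a=qL,\qquad b=\frac{(1+\eps)a}{\log2},\qquad D=2ab,\\
m=(1+5\eps)bD,\qquad K=m^{1/3},\qquad N=e^{m+\kappa'K}.
\end{gather*}
The definition of $\kappa$ gives $(1-C\eps)\kappa K\le3a\le\kappa K$.

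\emph{Step 1: sharing out the variables of small index.} Let $0=h_0<h_1<\dots<h_{2q}$ be given by
\[
h_\nu=\frac{\nu a}q\quad(\nu\le q),\qquad h_{2q+1-i}=a\Big(1+\sum_{l=i}^q\frac1l\Big)\quad(1\le i\le q).
\]
The $\nu$-th \emph{bin} is the interval $(m+h_{\nu-1},m+h_\nu]$. To each bin we attach $L$ ordered \emph{slots}, so there are $2a$ slots in all. We give the slots $k$ disjoint sets $T_k\subset(0,2D]$, each a union of at most $q+1$ intervals, such that for a slot of bin $\nu$
\begin{equation}\label{alloc}
|T_k|=\frac{bh_\nu}a=\frac{(1+\eps)h_\nu}{\log2},\qquad\int_{T_k}t\,dt\le(1+\eps)bD .
\end{equation}

Cut $(0,D]$ into $q$ consecutive intervals of length $D/q$. A slot of bin $2q+1-i$ receives a piece of length $b$ of the $i$-th interval, and a piece of length $b/l$ of the $l$-th interval for each $l=i,\dots,q$. The total demand on the $l$-th interval is $Lb+lL\cdot b/l=D/q$, so this is possible. The integral in \eqref{alloc} is at most $b\,iD/q+(q-i+1)bD/q=(1+\eps)bD$.

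The slots of the bins $\nu=q,q-1,\dots,1$, in this order, receive consecutive intervals of length $b\nu/q$ starting at $D$. Those of bin $\nu$ lie below $D+(q-\nu+1)Lb$. With $u=\nu/q$, their integral is at most $bD\,u(3-u+\eps)/2\le(1+\eps)bD$.

\emph{Step 2: the addresses.} Let $k$ be a slot of bin $\nu$ and $I_k=V(T_k)$. By \eqref{locate} and \eqref{alloc},
\[
\sum_{j\in I_k}r_j^2=\frac{(1+\eps)h_\nu}{\log2}+O(1),\qquad\sum_{j\in I_k}r_j^2\lceil\log j\rceil\le(1+\eps)bD+o(m).
\]
We identify finite sets with multi-indices with entries $0$ and $1$. Let $\mathcal A_k$ be the family of sets $E\subset I_k$ with
\[
|E|\ge\frac{h_\nu}{\log2},\qquad\sum_{j\in E}\lceil\log j\rceil\le(1-2\eps)m .
\]
Form a random set by including each $j\in I_k$ independently with probability $r_j^2/(1+r_j^2)$. The two quantities above then have variances $O(K)$ and $O(K^5)=o(m^2)$. By Chebyshev's inequality,
\[
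Z_k:=\sum_{E\in\mathcal A_k}r^{2E}=(1-o(1))\prod_{j\in I_k}(1+r_j^2).
\]
The address of the slot is $\chi_k(x)=Z_k^{-1/2}\sum_{E\in\mathcal A_k}r^Ex^E$. We claim that
\begin{equation}\label{address}
\|\chi_k\|_2=1,\qquad\|\chi_k\|^2=O(e^{(1-\eps)m}),\qquad\|\chi_k\|_1=O(m^2e^{-h_\nu/2}).
\end{equation}
The first is clear. For the second, the Cauchy--Schwarz inequality gives
\[
\|\chi_k\|^2\le\card\mathcal A_k\le e^{(1+\eps)(1-2\eps)m}\prod_j(1+j^{-1-\eps}).
\]
For the third, split $\sqrt{Z_k}\,\chi_k$ into $O(m^2)$ pieces according to the values of $|E|$ and $\sum_{j\in E}\lceil\log j\rceil$. Each piece is $2^{-|E|/2}\le e^{-h_\nu/2}$ times the corresponding piece of $\prod_{j\in I_k}(1+\sqrt2\,r_jx_j)$. The $L_1$-norm of this product is $\prod(1+r_j^2/2+O(r_j^3))=O(\sqrt{Z_k})$. This proves \eqref{address}.

\emph{Step 3: rotating the addresses.} Put $I=\bigcup_kI_k$, so that $\card I=e^{O(K^2)}$. Cut bin $\nu$ into $R_\nu=(h_\nu-h_{\nu-1})/\eps$ intervals $T$ of length $\eps$, and call the sets $V(T)$ its \emph{cells}. An index $j$ in such a cell satisfies $e^{(1-o(1))m}\le j=O(e^{h_\nu}N)$. Hence $r_j^2\le e^{-(1-o(1))m}$, and $\sum r_j^2$ over a cell is $\eps+O(e^{-m/2})$.

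Let $\Gamma$ be the group of roots of unity of order $\lceil20m^2\rceil$. There are points $\omega_j\in\T^I$ such that, for all $x\in\Gamma^I$ and for each cell $c$ and slot $k$ of the same bin,
\begin{equation}\label{rotate}
\sum_{j\in c}r_j^2|\chi_k(\omega_jx)|^2\le(1+\eps)\eps,\qquad\sum_{j\in c}r_j|\chi_k(\omega_jx)|\le m^3\sqrt N .
\end{equation}
Indeed, choose the $\omega_j$ independently and uniformly. By \eqref{address}, both sums have independent terms in $[0,e^{-\eps m/3}]$, and their means are $\eps+o(1)$ and $O(m^2\sqrt N)$. By Chernoff's bound each inequality fails with probability at most $\exp(-e^{\eps m/4})$. There are only $\exp(e^{O(K^2)})$ inequalities.

\emph{Step 4: the polynomial.} Let $I_0=V((0,m])\setminus I$, which has $O(N)$ elements. Let $\mathcal A_0$ be the family of its subsets with at most $m^2$ elements. By Markov's inequality, $Z_0:=\sum_{E\in\mathcal A_0}r^{2E}=(1-o(1))\prod_{j\in I_0}(1+r_j^2)$. Consequently
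\[
Z_0\prod_kZ_k=e^{m-o(K)} .
\]
Let $\mathbf j=(j_k)$ run over all assignments of an index to each slot such that the $L$ indices of the slots of each bin increase and lie in different cells of that bin. Then
\[
Z:=\sum_{\mathbf j}\prod_kr_{j_k}^2=(1+o(1))\prod_{\nu=1}^{2q}\binom{R_\nu}L\eps^L .
\]
We have $L\le\eps R_\nu$ and $\prod_\nu(\eps R_\nu/L)=q^q/q!\ge e^q/(eq)$. So Stirling's formula gives
\begin{equation}\label{Z}
\log Z\ge3a\,(1-C\eps\log q).
\end{equation}
We denote by $x$, $w$ and $y$ the variables indexed by $I$, by $I_0$ and by the cells, respectively. With one independent random sign for each pair $(\mathbf j,E)$, put
\[
f=\sum_{\mathbf j}\sum_{E\in\mathcal A_0}\pm\,r^Ew^E\prod_kr_{j_k}y_{j_k}\chi_k(\omega_{j_k}x).
\]
No two terms share a monomial. Hence
\begin{equation}\label{big}
|f|_r^2=\Big(Z_0Z\prod_k\sqrt{Z_k}\Big)^2=Z_0Z^2e^{m-o(K)} .
\end{equation}

\emph{Step 5: the supremum norm.} The degree of $f$ in $(x,w)$ is at most $2m^2$. By Bernstein's inequality we lose at most a factor $2$ if we restrict the coordinates of $x$ and $w$ to $\Gamma$. For fixed $w$, the value of $f$ is a multilinear form in the vectors $v^k=(r_jy_j\chi_k(\omega_jx))_j$, one for each slot.

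By \eqref{rotate} and Lemma~\ref{net}, the restriction of $v^k$ to a cell lies in the convex hull of a fixed set of $\exp(m^{O(1)}N)$ vectors, each of squared norm at most $(1+C\eps)\eps$. A product of convex hulls is the convex hull of the product. So $\|f\|$ is at most twice the largest modulus of $\exp(m^{O(1)}N)$ Rademacher sums. Each of them has variance at most
\[
Z_0\prod_\nu\binom{R_\nu}L\big((1+C\eps)\eps\big)^L\le Z_0Ze^{C\eps a}.
\]
By Hoeffding's inequality, some choice of signs gives $\|f\|^2\le m^{O(1)}NZ_0Ze^{C\eps a}$. With \eqref{Z} and \eqref{big} we conclude that
\[
\log\frac{|f|_r^2}{\|f\|^2}\ge\big(\kappa-\kappa'-C\eps\log q-o(1)\big)K .
\]
If $q$ is large, this tends to infinity with $L$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}--(i)]
We may assume that $0<r_j\le1/3$ and that, for some $\kappa'>\kappa$,
\begin{equation}\label{hyp}
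S(t)\le\log t-\kappa'(\log t)^{1/3}+C_1\qquad(t\ge1).
\end{equation}
Then $\prod_{j\le t}(1-cr_j^2)^{-1}\le Ct^c$ for $1\le c\le4$. Let $g$ be a polynomial with $\|g\|\le1$ and coefficients $c_\alpha$. We must bound $|g|_r$ independently of $g$. Let $j(\alpha)$ be the largest index in the support of $\alpha$. For any fixed $j_0$, the monomials with $j(\alpha)\le j_0$ contribute at most $\prod_{j\le j_0}(1-r_j)^{-1}$, so we may ignore them.

\emph{Step 1: exceptional monomials.} Call $\alpha$ exceptional if, with $j=j(\alpha)$,
\[
|\alpha|>\log^2j\qquad\text{or}\qquad\sum_{i>j^{1/10}}\alpha_i<\sqrt{\log j}.
\]
Let $E_j$ consist of the multi-indices $\alpha-e_j$ for exceptional $\alpha$ with $j(\alpha)=j$. Treating the two cases separately, we get
\[
\sum_{\gamma\in E_j}3^{|\gamma|}r^{2\gamma}\le C\Big(\frac34\Big)^{\log^2j}j^4+Cj^{3/10}\sum_{k<\sqrt{\log j}}(3S(j))^k\le C\sqrt j .
\]
If $g_d$ is the $d$-homogeneous part of $g$, then $\sum_j\|\partial_jg_d\|_2\le ed\,2^{d/2}$ by \eqref{grad} and \eqref{weissler}. By the Cauchy--Schwarz inequality and \eqref{size}, the exceptional monomials of degree $d$ contribute at most
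\[
C\sum_jr_j\|\partial_jg_d\|_2\,3^{-d/2}j^{1/4}\le Cd\,(2/3)^{d/2}.
\]
This is summable in $d$.

\emph{Step 2: blocks.} Cut $\mathbb N$ greedily into consecutive intervals $B$, as long as possible subject to $\sum_{j\in B}r_j^2\le1$ and $\max B<2\min B$. At most $C\log(2t)$ of them meet $[1,t]$. For a block $B$ let $n=\max B$ and $M=M_B=\lfloor\kappa K/3\rfloor$. We use the notation $m,K,\ell,X,Y,w_j$ of Section~2.

Let $\alpha$ be non-exceptional with $j=j(\alpha)$ large. Assign it to the last block $B$ with $\sum_{i\ge\min B}\alpha_i\ge M_B$. The block containing $\lfloor j^{1/10}\rfloor+1$ has this property, so $j\le n^{10}$ and $|\alpha|\le100m^2$. The next block after $B$ does not have it, so $\sum_{i>n}\alpha_i\le M$. Hence $\alpha=\gamma+J$, where $|J|=M$, the support of $\gamma$ is in $[1,n]$, and that of $J$ is in $[\min B,n^{10}]$.

Let $\Sigma_B$ be the sum of $|c_\alpha|r^\alpha$ over the $\alpha$ assigned to $B$. We show that $\Sigma_B\le e^{-cK}$ for some $c>0$ and all large $n$. This is summable over the blocks, and so it proves the theorem.

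\emph{Step 3: reduction to Theorem~\ref{hom}.} In $g$ we replace the $j$-th variable by $x_j$ for $j<\min B$, by $(x_j+y_j)/2$ for $j\in B$, by $y_j$ for $n<j\le n^{10}$, and by $0$ otherwise. (Such a splitting of variables is also used in \cite{PT26}.) Let $\hat r_j=2r_j$ on $B$ and $\hat r_j=r_j$ elsewhere. The coefficient of $x^\gamma y^J$, multiplied by $\hat r^{\gamma+J}$, has modulus at least $|c_{\gamma+J}|r^{\gamma+J}$.

By \eqref{weissler}, a polynomial $h$ in the variables $x_j$ with $j<e^{\sqrt K}$ satisfies $|h|_r\le Ce^{\sqrt K}\|h\|_1$. Apply this to the coefficient of each monomial in the other variables. It follows that we can fix these $x_j$ at a point of the torus at the cost of a factor $Ce^{\sqrt K}$. Next we project onto degree $M$ in $y$. We then project onto the best of the at most $m^6$ relevant pairs $(d,W)$ of degree and weighted degree in $x$. This gives a polynomial $f$ as in Theorem~\ref{hom} with
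\[
\Sigma_B\le e^{o(K)}\Sigma,\qquad\Sigma=\sum_J\hat r^J|f_J|_{\hat r}.
\]
We may assume that $\Sigma\ge1/n$. Let $J$ be random, with probabilities proportional to the terms of $\Sigma$, and write $H=H(J)$. Then
\begin{equation}\label{gibbs}
2\log\Sigma=\E\log\hat r^{2J}+\E\log|f_J|^2_{\hat r}+2H .
\end{equation}
Since $\sum_J|f_J|_{\hat r}^2\le Cn\|f\|_2^2\le Cn$, we have $\E\log|f_J|_{\hat r}^2+H\le m+C$. So \eqref{gibbs} gives $\E\log\hat r^{2J}+H\ge-3m-C$. As $\hat r_j^2\le Cm/j$ on $Y$, this implies $\E\log\pi(J)\le H+4m$.

\emph{Step 4: the estimate.} Fix $\theta\in(\log2,1)$ and put $\rho_j=\hat r_j\exp(\theta w_j/(2M\ell))$ for $j\in X$. This sequence is admissible, by \eqref{size}, \eqref{hyp} and partial summation. We have $|f_J|_\rho^2=e^{\theta W/(M\ell)}|f_J|^2_{\hat r}$. Moreover
\[
\sum_jw_jr_j^2\le\sum_{0\le k<\ell}S(e^{\ell-k})\le\frac{\ell^2}2+C\ell,\quad\text{so}\quad\log A(\rho)\le S(n)+\frac{\theta\ell}{2M}+o(K).
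\]
Insert Theorem~\ref{hom} in \eqref{gibbs}. The terms containing $W$ cancel. With $\sigma=(1-\theta/\ell)/M$, Gibbs' inequality gives
\begin{equation}\label{almost}
2\log\Sigma\le S(n)+\frac{\theta\ell}{2M}+o(K)+(1-\sigma)\log\sum_J\hat r^{2J/(1-\sigma)} .
\end{equation}
The sum is over the $J$ supported in $[\min B,n^{10}]$. Put $\tau=\sigma/(1-\sigma)$. In this range $\hat r_j^{2/(1-\sigma)}\le(Cm/n)^\tau\,\hat r_j^2(n/j)^\tau$, and hence
\[
\log\sum_J\hat r^{2J/(1-\sigma)}\le\tau M\log\frac{Cm}n+\sum_{j>n}r_j^2\Big(\frac nj\Big)^\tau+C .
\]
Let $R=m-\kappa'K+C_1-S(n)\ge0$. By \eqref{hyp} we have $S(t)-S(n)\le R+\log(t/n)$ for $t\ge n$. By partial summation the last series is at most $R+1/\tau=R+M+o(K)$. Also $\sigma Mm=m-\theta m/\ell$. Thus \eqref{almost} becomes
\begin{align*}
2\log\Sigma&\le-\kappa'K+M+\theta\Big(\frac\ell{2M}+\frac m\ell\Big)+o(K)\\
&=-\kappa'K+M+\theta\sqrt{\frac{2m}M}+o(K)=\Big(-\kappa'+\frac\kappa3+\frac{2\kappa}3\cdot\frac\theta{\log2}+o(1)\Big)K .
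\end{align*}
For $\theta$ close to $\log2$ the coefficient of $K$ is negative. This completes the proof.
\end{proof}

\subsection{Candidates that fail}\label{candidates}

Let $c\in\mathbb R$, and let $z\in\D^\infty$ satisfy
\begin{equation}\label{example}
|z_n|^2=\frac1n\Big(1-\frac c{(\log n)^{2/3}}\Big)\qquad\text{for large }n .
\end{equation}
Then $S_z(n)=\log n-3c(\log n)^{1/3}+O(1)$. By Theorem~\ref{main}, $z$ belongs to $\Mon$ if $c>\kappa/3=0.621\ldots$, and does not if $c<\kappa/3$. So the first implication in \eqref{known} cannot be reversed. Taking $c=0$ we see that
\[
(1/\sqrt n)_{n\ge2}\notin\Mon .
\]
In particular the condition $S_z(n)\le\log n+O(1)$ is not sufficient.

One could still hope for an exact description with a more refined threshold. We finish by excluding this. Here, and only here, we use \cite[Theorem~C]{PT26}: there are constants $B,C>0$ such that every $d$-homogeneous polynomial $P$ in $n\ge d^2$ variables satisfies
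\begin{equation}\label{PT}
\sum_\alpha|c_\alpha(P)|\le Cd^B\sqrt{\frac{n^{d-1}}{(d-1)!}}\,\|P\| .
\end{equation}

\begin{proposition}\label{sparse}
There is a constant $C_2$ with the following property. For every infinite set $\mathcal N\subset\mathbb N$ there is $z\in\Mon$ such that $S_z(n)\ge\log n-C_2\log\log n$ for infinitely many $n\in\mathcal N$.

Consequently, the upper limit in Theorem~\ref{main}--(ii) cannot be replaced by a lower limit, and there is no function $\varphi\colon\mathbb N\to\mathbb R$ with
\[
\Mon=\Big\{z\in\D^\infty\colon\sup_n\big(S_z(n)-\varphi(n)\big)<\infty\Big\}.
\]
\end{proposition}

\begin{proof}
For large $n$ let $\lambda=\lambda(n)=\log n-(2B+10)\log\log n$. Let $f$ be a polynomial in at most $n$ variables with $\|f\|\le1$. Use \eqref{PT} for the degrees $d\le\sqrt n$ and the Cauchy--Schwarz inequality for the others. This gives
\[
\sum_{\alpha\ne0}|c_\alpha(f)|\Big(\frac\lambda n\Big)^{|\alpha|/2}\le\frac C{\sqrt n}\sum_{d\ge1}d^{B+1/2}\sqrt{\frac{\lambda^d}{d!}}+\sum_{d>\sqrt n}\Big(\frac{2e\lambda}{\sqrt n}\Big)^{d/2}.
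\]
The right-hand side is at most $C\lambda^{B+2}e^{\lambda/2}n^{-1/2}+1/n\le(\log n)^{-2}$.

Put $n_0=0$, choose $n_1<n_2<\dots$ in $\mathcal N$, and let $z_j=(\lambda(n_k)/n_k)^{1/2}$ for $n_{k-1}<j\le n_k$. We let the $n_k$ grow so fast that $z$ is non-increasing with $z_1<1$, and
\[
\prod_{j\le n_{k-1}}(1-z_j)^{-1}\le\log n_k,\qquad n_{k-1}\log n_k\le n_k,\qquad\sum_k\frac1{\log n_k}<\infty .
\]
Let $g$ be a polynomial with $\|g\|\le1$. Group its monomials with $n_{k-1}<j(\alpha)\le n_k$ according to their part in the first $n_{k-1}$ variables, and apply the estimate above to each group. These monomials contribute at most $1/\log n_k$ to $|g|_z$. Hence $z\in\Mon$, while $S_z(n_k)\ge\lambda(n_k)-1$.

Suppose now that $\varphi$ describes $\Mon$. Then $\varphi(n)\ge\log n-(C_2+1)\log\log n$ for all large $n$, since otherwise we could take for $\mathcal N$ the set where this fails. But then the sequence \eqref{example} with $c=1/2$ would belong to $\Mon$, which contradicts Theorem~\ref{main}.
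\end{proof}

\end{document}
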